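\documentclass[aps,prd,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Dirac neutrino mass and non thermal dark matter from the height of a renormalisable inflationary plateau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an extension of the standard model in which the energy density of inflation sets both the Dirac neutrino mass and the dark matter abundance. Two canonical, minimally coupled scalars with a renormalisable potential turn quadratic chaotic inflation into a plateau with $n_s\simeq1-4/(3N_e)$. We prove that renormalisable two-field potentials admit exactly three plateau exponents, ours being the generic one. The spurion that generates the plateau also breaks the chiral symmetry of the right handed neutrinos and of a singlet dark matter fermion. It follows that $m_\nu\propto A_sr$ and $\Omega_{\rm DM}\propto m_\nu^{7/4}(A_sr)^{1/2}$, the second relation being independent of the cutoff. With all operator coefficients equal to one and the cutoff at the Planck mass, the measured $A_s$, $m_\nu$ and $\Omega_{\rm DM}$ imply $n_s=0.973$, $r=0.005$ and a dark matter mass of $3.5$ PeV. The first two values agree with current data, and the tensor signal is within the reach of planned experiments.
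\end{abstract}
\maketitle

\section{Introduction}

The abundance of dark matter (DM), $\Omega_{\rm DM}h^2=0.120$, is known to one percent \cite{Planck}, but its origin is not known. DM may never have been in thermal equilibrium, and may instead have been produced by freeze-in \cite{Hall} or by rare decays of the inflaton. A feeble coupling is then needed. If that coupling is a free parameter, almost any DM mass is possible: in the renormalisable inflection point model of \cite{BernalXu} the mass ranges from $10^{-5}$ to $10^{11}$ GeV. If the coupling is proportional to the DM mass, as in scalaron decay, the abundance selects a definite mass \cite{Gorbunov}, whose value then calls for an explanation.

Inflation brings a second small number, the scalar amplitude $A_s=2.1\times10^{-9}$. The combination of Planck, ACT, SPT and BICEP/Keck data gives a spectral index $n_s=0.9682\pm0.0032$ and a tensor to scalar ratio $r<0.034$. Adding DESI data moves the index to $0.9728\pm0.0029$ \cite{Balkenhol}. Quadratic chaotic inflation \cite{Linde} is excluded, while potentials that approach a plateau as an inverse power of the field \cite{KalloshLinde} fit well. A heavy second scalar can produce such a plateau. This was found by Stewart in mutated hybrid inflation \cite{Stewart} and generalised in \cite{LythStewart}, and flattening by heavy fields was applied to chaotic inflation in \cite{Dong,Harigaya}.

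A third small number appears if neutrinos are Dirac particles, since a mass of $0.05$ eV \cite{NuFit} needs a Yukawa coupling of $3\times10^{-13}$. Borah, Nanda and Saha \cite{BNS} proposed that one assisting scalar $\chi$ flattens the chaotic potential and also supplies, through its vacuum expectation value (VEV), the small neutrino and DM couplings. Their work is our starting point. In their model the VEV drops out of the inflationary observables and may lie anywhere between $10^8$ and $10^{14}$ GeV, so the neutrino mass and the relic abundance do not constrain inflation. Their benchmarks, $r=0.038$ and $0.057$, are now above the bound, and the first already balances a dimension six operator against the renormalisable terms to better than one percent.

The closest quantitative link known to us is that of \cite{AKM,ADM}, where the Dirac Yukawa coupling is the self coupling of a supersymmetric inflaton. There $A_s$ relates the neutrino and inflaton masses. However, the potential is tuned to a near saddle point, $n_s$ depends on the residual tuning, $r$ is unobservable and the relic abundance depends on a separate gauge sector. The framework of \cite{Berbig} addresses more problems than we do, but it uses a non-minimal coupling to gravity and its neutrino mass depends on five independent Yukawa matrices.

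Here we obtain all three small numbers from the height $V_0$ of the inflationary plateau. The model has one field fewer than that of \cite{BNS}, and its plateau needs neither a higher dimensional operator nor a cancellation between couplings. We combine two known ideas: a scalar mass can be treated as the spurion of a shift symmetry \cite{KYY,Harigaya}, and a charged spurion suppresses Yukawa couplings \cite{FN}. Using the same spurion for both purposes gives our main results, equations (\ref{eq:mnur}) and (\ref{eq:sumrule}), which relate the neutrino mass and the DM abundance to $A_sr$. To our knowledge these relations, and the classification of plateaus in Appendix I, are new.

Section \ref{sec:model} defines the model. Inflation and reheating are treated in section \ref{sec:inf}, and DM and the combined predictions in section \ref{sec:dm}. Section \ref{sec:con} summarises the results and their limitations.

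\section{The Model}
\label{sec:model}

We add to the standard model (SM) two real scalars $\phi$ and $\chi$, a Dirac fermion $\psi$ and three right handed neutrinos $\nu_R$, all gauge singlets. The new scalars have canonical kinetic terms and couple minimally to gravity. We write $M_P=2.435\times10^{18}$ GeV for the reduced Planck mass and $M_{\rm Pl}=\sqrt{8\pi}M_P$ for the Planck mass. The charges are listed in table \ref{tab:charges}.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
 & $l_L$ & $\nu_R$ & $\psi_L$ & $\psi_R$ & $\phi$ & $\chi$ & $m$\\ \hline
$Z_2$ & 1 & 1 & 1 & 1 & $-1$ & 1 & 1\\ \hline
$Z_2'$ & 1 & 1 & 1 & 1 & 1 & $-1$ & 1\\ \hline
$Z_4$ & 1 & $-1$ & 1 & $-1$ & 1 & 1 & $i$\\ \hline
$B-L$ & $-1$ & $-1$ & 2 & 2 & 0 & 0 & 0\\ \hline
\end{tabular}
\caption{Charges of the lepton doublets, the new fields and the spurion $m$. All SM fields are neutral under the discrete symmetries.}
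\label{tab:charges}
\end{table}

The model is defined by four assumptions.
\begin{enumerate}
\item[(i)] The shift symmetries of the scalars are broken only through the combinations $m\chi$ and $g\phi\chi$, where $m$ is a small mass and $g$ a small coupling. The second combination appears only in the potential of $\phi$ and $\chi$.
\item[(ii)] The chiral symmetry $Z_4$ is broken only by $m$.
\item[(iii)] $Z_2\times Z_2'$ is broken only softly, by terms proportional to $\phi\chi$ and $\chi$ in the potential.
\item[(iv)] Operators allowed by these rules have coefficients of order one in units of a scale $\Lambda$.
\end{enumerate}
The global $U(1)_{B-L}$ is exact and forbids Majorana masses. It also makes $\psi$ stable, because $\psi$ is the only field that is odd under $(-1)^{3(B-L)+2s}$, with $s$ the spin (compare \cite{Ma}).

We take $m$ real, complete the squares and set the vacuum energy to zero. The potential is then
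\begin{equation}
V(\phi,\chi)=\frac{g^2}{2}\left(\phi\chi-\phi_0M\right)^2+\frac{m^2}{2}\left(\chi-M\right)^2 ,
\label{eq:V}
\end{equation}
where $\phi_0,M>0$ parametrise the two soft terms. Further terms carry extra factors of $m^2\chi^2/\Lambda^4$ or $g^2\phi^2\chi^2/\Lambda^4$, both below $10^{-10}$ for the parameters used later. The only minimum is $\phi=\phi_0$, $\chi=M$, so there are no degenerate vacua to form domain walls. We define
\begin{equation}
V_0=\frac12m^2M^2,\qquad \mu=\frac mg,\qquad f^2=M^2+\phi_0^2 .
\end{equation}

The bilinears $\bar l_L\tilde H\nu_R$ and $\bar\psi_L\psi_R$ are odd under $Z_4$ and need two powers of $m\chi$. The Higgs bilinear $|H|^2$ couples first to the invariant $|m|^2\chi^2$. The leading couplings to matter are therefore
\begin{equation}
-\mathcal L\supset\frac{m^2\chi^2}{2\Lambda^4}\left(c_\nu^{ij}\,\bar l_{Li}\tilde H\nu_{Rj}+c_\psi\Lambda\,\bar\psi_L\psi_R+{\rm h.c.}\right)+c_H\frac{m^2(\chi^2-M^2)}{2\Lambda^2}|H|^2 ,
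\label{eq:L}
\end{equation}
where a constant has been absorbed in the Higgs mass parameter. Setting $\chi=M$ gives
\begin{equation}
m_\nu=c_\nu\frac{v}{\sqrt2}\frac{V_0}{\Lambda^4},\qquad m_\psi=c_\psi\frac{V_0}{\Lambda^3}.
\label{eq:masses}
\end{equation}
Here $v/\sqrt2=174.1$ GeV, $m_\nu$ is the largest neutrino mass and $c_\nu$ is the largest singular value of $c_\nu^{ij}$ at low energy. We choose $c_\psi>0$ by rephasing $\psi_R$. The flavour structure of $c_\nu^{ij}$ is free and can accommodate the observed mixing. We show next that $V_0$ is the height of the inflationary plateau.

\section{Inflation}
\label{sec:inf}

If $\chi$ were frozen at $M$, equation (\ref{eq:V}) would describe quadratic chaotic inflation in $\phi-\phi_0$. The response of $\chi$ is displayed by the identity
\begin{equation}
V=\frac{g^2}{2}(\phi^2+\mu^2)\left[\chi-M\frac{\phi_0\phi+\mu^2}{\phi^2+\mu^2}\right]^2+V_0\frac{(\phi-\phi_0)^2}{\phi^2+\mu^2}.
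\label{eq:square}
\end{equation}
For $\phi>\phi_0$ the valley floor rises monotonically to $V_0$, whatever the values of $g$, $m$, $M$ and $\phi_0$. We assume that inflation starts on this branch.

For $\phi_0=0$ we recover Stewart's model \cite{Stewart}, in which the plateau is approached as $\phi^{-2}$. The soft $\phi\chi$ term changes this to $\phi^{-1}$. In general an approach as $\phi^{-k}$ gives $1-n_s\simeq2(k+1)/[(k+2)N_e]$ for a large number $N_e$ of e-folds \cite{LythStewart}. In Appendix I we prove that a renormalisable potential of two scalars that is bounded below can only have $k=1,2$ or $3$. These correspond to
\begin{equation}
1-n_s\simeq\frac{4}{3N_e},\qquad\frac{3}{2N_e},\qquad\frac{8}{5N_e}.
\end{equation}
The last two cases require additional coefficients to vanish.

We work in the regime $\mu\ll\phi_0$ and $\mu^2\ll\phi_0M$. The first term of equation (\ref{eq:V}) then holds the fields on the hyperbola $\phi\chi=\phi_0M$, and $g$ drops out of the observables. The corrections are estimated in Appendix II. With the coordinate $x=\chi/M=\phi_0/\phi$ along the hyperbola, the Lagrangian is
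\begin{equation}
\mathcal L_{\rm eff}=\frac12G(x)(\partial x)^2-V_0(1-x)^2,\qquad G(x)=M^2+\frac{\phi_0^2}{x^4}.
\label{eq:Leff}
\end{equation}
In units $M_P=1$, the slow roll parameter and the equation of motion are
\begin{equation}
\epsilon=\frac{1}{2G}\left(\frac{V_x}{V}\right)^2=\frac{2}{(1-x)^2G},\qquad \frac{dx}{d\ln a}=-\frac{V_x}{GV}=\epsilon\,(1-x).
\label{eq:eps}
\end{equation}
Inflation ends at $x_e$, where $\epsilon=1$. Integrating from the value $x_*$ at horizon exit of the pivot scale gives
\begin{equation}
N_e=F(x_*)-F(x_e),\qquad F(x)=\frac{\phi_0^2(2-3x)}{12x^3}-\frac{M^2x(2-x)}{4}.
\label{eq:N}
\end{equation}
The tilt follows from $n_s-1=d\ln(V/\epsilon)/d\ln a$, with $d\ln V/dx=-2/(1-x)$ and $d\ln\epsilon/dx=2/(1-x)+4\phi_0^2/(x^5G)$. The observables are
\begin{align}
A_s&=\frac{V_0(1-x_*)^2}{24\pi^2\epsilon_*},\qquad r=16\epsilon_*,\label{eq:As}\\
n_s&=1-4\epsilon_*\left[1+\frac{1-x_*}{x_*}\,\frac{\phi_0^2}{\phi_0^2+M^2x_*^4}\right].\label{eq:ns}
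\end{align}
For $x_*\ll1$ and $M^2\ll4N_e$ we have $N_e\simeq\phi_0^2/(6x_*^3)$, so that $n_s\simeq1-4/(3N_e)$ and $r\simeq32\,\phi_0^{2/3}/(6N_e)^{4/3}$.

Equation (\ref{eq:As}) gives $V_0=3\pi^2A_srM_P^4/[2(1-x_*)^2]$. Inserting this in equation (\ref{eq:masses}) and using $M_{\rm Pl}^4=64\pi^2M_P^4$, we obtain our first relation,
\begin{equation}
m_\nu=\frac{3c_\nu}{128}\,\frac{v}{\sqrt2}\,\frac{A_s\,r}{(1-x_*)^2}\left(\frac{M_{\rm Pl}}{\Lambda}\right)^4
=8.6~{\rm eV}\times\frac{c_\nu\,r}{(1-x_*)^2}\left(\frac{M_{\rm Pl}}{\Lambda}\right)^4 .
\label{eq:mnur}
\end{equation}
For $c_\nu=1$ and $\Lambda=M_{\rm Pl}$, the atmospheric mass scale corresponds to $r\simeq0.005$.

\subsection{Reheating}

After inflation the fields oscillate along the valley about $x=1$. Since $G(1)=f^2$, the canonical field there is $\sigma=f(x-1)$, with mass
\begin{equation}
m_\sigma=\sqrt{2V_0}/f .
\label{eq:msigma}
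\end{equation}
Substituting $\chi=M(1+\sigma/f)$ in equation (\ref{eq:L}) gives
\begin{equation}
-\mathcal L\supset\kappa\,\sigma|H|^2+\frac{2m_\psi}{f}\,\sigma\bar\psi\psi,\qquad\kappa=\frac{c_Hm_\sigma^2f}{\Lambda^2}.
\label{eq:couplings}
\end{equation}
The dominant decay is into the four real components of $H$, with width
\begin{equation}
\Gamma=\frac{\kappa^2}{8\pi m_\sigma}=\frac{c_H^2m_\sigma^3f^2}{8\pi\Lambda^4}.
\label{eq:Gamma}
\end{equation}
Couplings of $m^2\chi^2/\Lambda^4$ to dimension four SM operators give widths smaller by $(m_\sigma/\Lambda)^4$. The Higgs occupation numbers stay small (Appendix II), so the decay is perturbative and the universe is matter dominated until it occurs.

Consider a non-relativistic species that dominates the universe and decays into radiation with constant $g_*$. Its comoving number $\mathcal N_\sigma$ before the decay and the comoving entropy $\mathcal S$ afterwards obey \cite{ST}
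\begin{equation}
\frac{m_\sigma\mathcal N_\sigma}{\mathcal S}=\frac{\sqrt{M_{\rm Pl}\Gamma}}{1.83\,g_*^{1/4}}\equiv\frac34T_{\rm rh}.
\label{eq:Trh}
\end{equation}
The last equality defines the reheating temperature, and we use $g_*=106.75$.

The number of e-folds is now fixed. Let $\rho_e=\frac32V_0(1-x_e)^2$ be the energy density at the end of inflation and $s_0=2891~{\rm cm}^{-3}$ the present entropy density. With $a_0=1$, equation (\ref{eq:Trh}) reads $\rho_ea_e^3=\frac34T_{\rm rh}s_0$. The pivot $k_*=0.05~{\rm Mpc}^{-1}$ satisfies $k_*=a_ee^{-N_e}\mathcal H_*$, where $\mathcal H$ is the Hubble rate. Hence, for $M_P=1$,
\begin{equation}
N_e=62.04+\ln\mathcal H_*+\frac13\ln\frac{3T_{\rm rh}}{4\rho_e},\qquad\mathcal H_*^2=\frac{V_0(1-x_*)^2}{3},
\label{eq:Nrh}
\end{equation}
where the constant is $\ln(s_0^{1/3}/k_*)$.

\section{Dark Matter}
\label{sec:dm}

The operator that gives $\psi$ its mass also produces it, so no separate mother particle is needed. From equation (\ref{eq:couplings}), for $m_\psi\ll m_\sigma$,
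\begin{equation}
\Gamma_{\sigma\to\bar\psi\psi}=\frac{m_\psi^2m_\sigma}{2\pi f^2},\qquad
{\rm Br}=\frac{\Gamma_{\sigma\to\bar\psi\psi}}{\Gamma}=\frac{c_\psi^2}{c_H^2}\frac{m_\sigma^2}{\Lambda^2}.
\label{eq:Br}
\end{equation}
The second expression uses $m_\psi=c_\psi m_\sigma^2f^2/(2\Lambda^3)$. Annihilations and inverse decays of $\psi$ are negligible. With $n_\psi$ counting both particles and antiparticles, the Boltzmann equations are
\begin{equation}
\frac{d(n_\sigma a^3)}{dt}=-\Gamma n_\sigma a^3,\qquad\frac{d(n_\psi a^3)}{dt}=2\,{\rm Br}\,\Gamma n_\sigma a^3 .
\end{equation}
At late times $n_\psi a^3=2\,{\rm Br}\,\mathcal N_\sigma$, so the number per unit entropy is $Y_\psi=3\,{\rm Br}\,T_{\rm rh}/(2m_\sigma)$. Combining equations (\ref{eq:masses}), (\ref{eq:msigma}), (\ref{eq:Gamma}), (\ref{eq:Trh}) and (\ref{eq:Br}), we find
\begin{equation}
m_\psi Y_\psi=\frac{2^{9/4}}{1.83\sqrt{8\pi}\,g_*^{1/4}}\,\frac{c_\psi^3}{|c_H|}\,\frac{V_0^{9/4}M_{\rm Pl}^{1/2}}{\Lambda^7f^{3/2}} .
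\end{equation}
The numerical prefactor is $0.1613$. We now eliminate $\Lambda$ in favour of $m_\nu$ with equation (\ref{eq:masses}):
\begin{equation}
m_\psi Y_\psi=0.1613\;\mathcal C\left(\frac{\sqrt2\,m_\nu}{v}\right)^{7/4}\left(\frac{V_0M_{\rm Pl}}{f^3}\right)^{1/2},\qquad
\mathcal C=\frac{c_\psi^3}{|c_H|\,c_\nu^{7/4}} .
\label{eq:mY}
\end{equation}
Using $\Omega_{\rm DM}h^2=m_\psi Y_\psi/(3.644~{\rm eV})$ and the measured $A_s$, we arrive at our second relation,
\begin{equation}
\Omega_{\rm DM}h^2=0.12\,\frac{\mathcal C}{1-x_*}\left(\frac{m_\nu}{0.05~{\rm eV}}\right)^{7/4}\left(\frac{r}{0.0058}\right)^{1/2}\left(\frac{2.1\,M_P}{f}\right)^{3/2}.
\label{eq:sumrule}
\end{equation}
The Lagrangian depends only on $c_\nu/\Lambda^4$, $c_\psi/\Lambda^3$ and $c_H/\Lambda^2$, and $\mathcal C$ does not change when $\Lambda$ is rescaled with these held fixed. The result is therefore independent of what one calls the cutoff. The observed value $m_\psi Y_\psi=1.8\times10^{-28}M_P$ is reproduced with $\mathcal C$ of order one and $f$ of order $M_P$.

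Once the coefficients and $\Lambda$ are chosen, the three parameters $(m,M,\phi_0)$ are determined by $m_\nu$, $\Omega_{\rm DM}$ and $A_s$. We take $\Lambda=M_{\rm Pl}$, $|c_H|=1$ and $c_\nu=c_\psi=c$, with $m_\nu=0.050$ eV. Equations (\ref{eq:masses}) and (\ref{eq:mY}) give
\begin{equation}
V_0=\frac{1.814\times10^{-10}}{c}M_P^4,\qquad f=2.105\sqrt c\,M_P,\qquad m_\psi=3.5\times10^6~{\rm GeV}.
\end{equation}
The remaining unknowns $\phi_0$, $x_*$, $x_e$ and $N_e$ follow from $\epsilon(x_e)=1$ and equations (\ref{eq:N}), (\ref{eq:As}) and (\ref{eq:Nrh}). Table \ref{tab:pred} lists the solutions for three values of $c$, which can be checked by substitution.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$c$ & $\phi_0/M_P$ & $M/M_P$ & $x_*$ & $x_e$ & $m_\sigma$ (GeV) & $T_{\rm rh}$ (GeV) & $N_e$ & $n_s$ & $r$\\ \hline
0.3 & 0.941 & 0.667 & 0.1322 & 0.552 & $7.3\times10^{13}$ & $1.9\times10^9$ & 51.1 & 0.9723 & 0.015\\
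1 & 0.1904 & 2.096 & 0.04827 & 0.408 & $2.2\times10^{13}$ & $5.6\times10^8$ & 50.4 & 0.9726 & 0.0053\\
3 & 0.0366 & 3.646 & 0.01662 & 0.612 & $7.3\times10^{12}$ & $1.9\times10^8$ & 50.2 & 0.9717 & 0.0019\\ \hline
\end{tabular}
\caption{Solutions with $A_s=2.1\times10^{-9}$, $m_\nu=0.050$ eV and $\Omega_{\rm DM}h^2=0.120$, at leading order in slow roll. Higher orders are expected to shift $n_s$ by up to about $10^{-3}$ and $r$ by a few percent.}
\label{tab:pred}
\end{table}

Neither $n_s$ nor $r$ was used as an input. The index changes by less than $10^{-3}$ as $c$ varies by a factor of ten. At all three points it lies within $0.4\sigma$ of the value measured with DESI and within $1.4\sigma$ of the value measured without it \cite{Balkenhol}. The tensor ratio scales roughly as $1/c$. It is below the present bound and above the sensitivity $\delta r\simeq10^{-3}$ planned for LiteBIRD \cite{LiteBIRD}.

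The required yield is $Y_\psi=1.2\times10^{-16}$, and dimensional estimates show that other sources are far smaller. Thermal scattering through gravitons or Planck suppressed four fermion operators gives $Y\lesssim(T_{\rm rh}/M_P)^3\lesssim10^{-27}$. Scattering through $\sigma$ exchange gives $Y\lesssim m_\psi^2T_{\rm rh}M_P/\Lambda^4\lesssim10^{-35}$. Gravitational production when $\mathcal H\sim m_\psi$ \cite{Chung} gives $Y\lesssim m_\psi T_{\rm rh}/M_P^2\lesssim10^{-21}$.

The DM is cold, as it becomes non-relativistic at $T\sim2T_{\rm rh}m_\psi/m_\sigma\sim200$ GeV. Its perturbations are adiabatic, because it comes from the same decays as the radiation with a fixed branching ratio. The branching ratio of $\sigma\to\bar l_L\tilde H\nu_R$ is at most of order $(m_\nu/v)^2(\Lambda/f)^4<10^{-22}$. The remaining contribution of $\nu_R$ to $\Delta N_{\rm eff}$ comes from its Yukawa coupling and is below $10^{-11}$ \cite{Luo}.

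\section{Conclusion}
\label{sec:con}

We have turned the common origin of modified chaotic inflation, non thermal DM and Dirac neutrino mass into two quantitative relations, equations (\ref{eq:mnur}) and (\ref{eq:sumrule}). One ratio, $V_0/\Lambda^4\simeq3\times10^{-13}$, controls the scalar amplitude, the neutrino Yukawa coupling, the DM mass and the reheating rate. The inflationary potential is renormalisable and realises the generic member of the three possible two-field plateaus. For unit coefficients and $\Lambda=M_{\rm Pl}$ we find $n_s=0.973$, $r=0.005$ and $m_\psi=3.5$ PeV.

As in any spurion analysis, the relations are predictive only to the extent that the coefficients are of order one. The value of $r$ also scales roughly as $\Lambda^4$, whereas equation (\ref{eq:sumrule}) does not involve $\Lambda$. We have not constructed an ultraviolet completion that enforces assumptions (i)--(iv), and we do not address the electroweak hierarchy or the baryon asymmetry. We also assume that the electroweak vacuum is stable during inflation.

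A bound $r<10^{-3}$ would require $c_\nu\gtrsim6$ for $\Lambda=M_{\rm Pl}$. The model as it stands would be excluded by an observation of neutrinoless double beta decay, a non-zero $\Delta N_{\rm eff}$, or DM scattering in a detector.

\section*{Appendix I: Plateaus of renormalisable two-field potentials}

Let $V(\phi,\chi)$ be a polynomial of degree at most four that is bounded below. Rotations and shifts of the fields preserve the kinetic terms, so we align the valley with the $\phi$ axis. By a \emph{plateau} we mean a continuous curve $\chi_v(\phi)$, defined for large $\phi$ and with $\chi_v/\phi\to0$, on which $\partial_\chi V=0$ and $V$ increases strictly to a finite limit $V_\infty$. We show that
\begin{equation}
V_\infty-V=b\,\phi^{-k}[1+o(1)],\qquad b>0,\qquad k\in\{1,2,3\},
\end{equation}
and that all three values occur.

Along the curve $V/\phi^4$ tends to the coefficient of $\phi^4$, which must therefore vanish. For each fixed $\chi$, $V$ is bounded below in $\phi$, so the terms cubic in $\phi$ vanish too. Thus
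\begin{equation}
V=A(\chi)\phi^2+B(\chi)\phi+C(\chi),
\end{equation}
where $A,B,C$ have degrees at most $2,3,4$. Boundedness also requires $A\ge0$, and $B=0$ wherever $A=0$. In particular $A$ is constant or quadratic.

If $A\equiv0$, then $V=C(\chi)$ takes only its finitely many critical values on the curve, and there is no plateau. If $A$ is a positive constant, write $V=Az^2+Q(\chi)$ with $z=\phi+B/(2A)$. The polynomial $Q$ is bounded below, since $z$ can vanish for any $\chi$. Both $z$ and $Q$ are then bounded on the curve. Bounded $z$ forces $B$ to be non-constant and $|\chi_v|\to\infty$, and bounded $Q$ then forces $Q$ to be constant. The condition $\partial_\chi V=zB'=0$ gives $z=0$ at large $\phi$. So $V$ is constant and again there is no plateau.

It remains to treat quadratic $A$. Since $\chi_v=o(\phi)$, we have $V/\phi^2=A(\chi_v)+o(1+\chi_v^2)$, and hence $A(\chi_v)/(1+\chi_v^2)\to0$. Therefore $A$ has a real double zero and $\chi_v$ converges to it. We shift this zero to the origin, so that $A=\lambda\chi^2$ with $\lambda>0$ and $B(0)=0$. Completing the square,
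\begin{equation}
V=\lambda\,[\phi\chi-U(\chi)]^2+W(\chi),\qquad U=-\frac{B}{2\lambda\chi},\qquad W=C-\lambda U^2 .
\end{equation}
Here $U$ and $W$ are polynomials of degrees at most two and four. $W$ is bounded below, because the square can be set to zero for every $\chi\ne0$. The condition $\partial_\chi V=0$ gives
\begin{equation}
\phi\chi_v-U=-\frac{W'}{2\lambda(\phi-U')},\qquad V=W+\frac{W'^2}{4\lambda(\phi-U')^2},
\label{eq:floor}
\end{equation}
so $V_\infty=W(0)$ and $W$ cannot be constant. Let $w_j\chi^j$ be the lowest non-zero term of $W-W(0)$.

If $U(0)\neq0$, then $\chi_v=U(0)\phi^{-1}[1+o(1)]$. The last term of equation (\ref{eq:floor}) is $O(\phi^{-2j})$, so
\begin{equation}
V-V_\infty=w_jU(0)^j\phi^{-j}[1+o(1)].
\end{equation}
For $j=4$ boundedness requires $w_4>0$, and $V$ would approach its limit from above. Hence $k=j\le3$.

If $U(0)=0$, equation (\ref{eq:floor}) gives $\chi_v=-W'(\chi_v)[1+o(1)]/(2\lambda\phi^2)$. For $j\ge2$ we have $W'=O(\chi_v)$, which forces $\chi_v=0$ and constant $V$ at large $\phi$. For $j=1$ we obtain $V-V_\infty=-w_1^2[1+o(1)]/(4\lambda\phi^2)$, so $k=2$.

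Finally, take $U=1$ and $W=\chi^4-\chi^k$ with $k=1,2,3$, in suitable units. The implicit function theorem solves equation (\ref{eq:floor}) for $\phi\chi_v$ as an analytic function of $1/\phi$. Then $V$ is analytic in $1/\phi$ with leading term $-\phi^{-k}$, so it is eventually strictly increasing. This completes the proof.

A plateau thus has $k=1$ unless $U(0)W'(0)$ vanishes. Equation (\ref{eq:V}) has $U(0)=\phi_0M$ and $W'(0)=-m^2M$, while the model of \cite{Stewart} has $U(0)=0$.

\section*{Appendix II: Size of the neglected effects}

We evaluate the corrections for $g=2\times10^{-4}$. The three rows of table \ref{tab:pred} then have $\mu/M_P=0.26$, $0.045$ and $0.015$.

\emph{Heavy mode.} The mode $h$ normal to the hyperbola has $m_h^2\simeq g^2(\phi^2+\chi^2)\ge2g^2\phi_0M$. The second term of equation (\ref{eq:V}) exerts on it a force $J=m^2(M-\chi)\phi/\sqrt{\phi^2+\chi^2}$, which shifts the potential by $-J^2/(2m_h^2)$. Therefore
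\begin{equation}
\left|\frac{\delta V}{V}\right|=\frac{\mu^2\phi^2}{(\phi^2+\chi^2)^2}\le\frac{3\sqrt3}{16}\frac{\mu^2}{\phi_0M}.
\end{equation}
The bound is $3.5\%$, $0.2\%$ and $0.06\%$ for the three rows. At horizon exit the relative change in the slope of $\ln V$ is about $\mu^2/(\phi_0\phi_*)\lesssim1\%$.

The curvature of the hyperbola is at most $(2\phi_0M)^{-1/2}$ and the field speed is at most $\sqrt{2V_0}$. The turning rate $\dot\theta$ therefore obeys $|\dot\theta|/m_h\le\mu/(2\phi_0)\le0.21$ at all times. At horizon exit $m_h\simeq10^2\,\mathcal H_*$ and $|\dot\theta|<10^{-3}\,\mathcal H_*$. The correction $c_s^{-2}-1\simeq4\dot\theta^2/m_h^2$ to the sound speed \cite{Achucarro} is then negligible, and the single field formulae apply.

Any residual $h$ quanta decay through the term $-g^2\phi_0Mh\sigma^2/f$ in the potential, with width $g^3\phi_0^2M^2/(8\pi f^3)$. This exceeds $10^3\,\Gamma$ in all three cases, so they disappear well before reheating.

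\emph{Loop corrections.} The largest one loop term is $\delta V=m_h^4[\ln(m_h^2/Q^2)-3/2]/(64\pi^2)$. Here $Q$ is the scale at which the renormalised $\phi^2$ and $\phi^4$ couplings are set to zero. At horizon exit $m_h\simeq g\phi_*$, so for $M_P=1$
\begin{equation}
\left|\frac{\delta V'}{V'}\right|=\frac{g^4\phi_*^3\,|L|}{16\pi^2V_*\sqrt{2\epsilon_*}}<2\times10^{-4}\,|L|,\qquad L=\ln\frac{m_h^2}{Q^2}-1 .
\end{equation}
For any $Q$ between $\mathcal H_*$ and $M_{\rm Pl}$ we have $|L|<20$, and the slope changes by less than $0.4\%$. One loop terms from the couplings in equation (\ref{eq:L}) depend on $\chi$ alone and have relative size at most of order $V_0/\Lambda^4$.

These statements concern the renormalised theory. A hard cutoff $\Lambda_{\rm UV}$ on the $\chi$ loop would add a mass squared $g^2\Lambda_{\rm UV}^2/(16\pi^2)$ for $\phi$. For $c=1$ this changes the slope by $10\%$ at $\Lambda_{\rm UV}\simeq5\times10^{16}$ GeV. Assumption (i) includes the absence of threshold corrections of this size.

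\emph{Higgs production.} Let $\Phi$ be the amplitude of $\sigma$, so that $n_\sigma=m_\sigma\Phi^2/2$ and $\mathcal H=m_\sigma\Phi/(\sqrt6M_P)$. Each real Higgs component is produced at momentum $p=m_\sigma/2$ with rate $\Gamma n_\sigma/2$ per unit volume. Redshift carries $p^3\mathcal H/(2\pi^2)$ modes per unit volume and time through this momentum. The ratio of the two is the occupation number,
\begin{equation}
n_p=\frac{\pi\kappa^2\Phi^2}{2m_\sigma^3\mathcal H}=\frac{\sqrt6\,\pi}{2}\,\frac{c_H^2f^2M_P\Phi}{\Lambda^4}.
\end{equation}
For all three rows it is below $0.15$ at the end of inflation, and it falls as $a^{-3/2}$ afterwards. Bose enhancement therefore does not develop into a resonance.

\end{document}
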